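# The Joint Source-Channel Exponent Is Not Additive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csiszár proved in 1980 that the error exponent of joint source-channel coding is at most the sum of the source and channel reliability functions, minimized over the rate. The bound is attained when the minimizing rate is above the critical rate. We show that it is not attained in general, even for a binary source and an additive-noise channel with positive transition probabilities. It remains unachievable when the channel reliability function is replaced by the expurgated exponent, and for this expression we find the exact worst case: four fifths of it is achievable for every source and channel, and no larger fraction is. We also show that a channel can be at least as reliable as another at every rate and still have a smaller joint exponent. The achievability proof uses a new code for unequal error protection.

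## I. Introduction

Shannon's source-channel theorem [1] says that a discrete memoryless source $P$ can be recovered with vanishing error probability at the output of a discrete memoryless channel $W$ whenever $H(P)<\rho C(W)$. Here $\rho$ is the number of channel uses per source symbol. The source and the channel enter this condition separately, and the main refinements of the theorem share this feature.

One refinement fixes the error probability. Wang, Ingber and Kochman [2] (see also Kostina and Verdú [3]) showed, under regularity conditions, that joint source-channel coding (JSCC) approaches Shannon's limit at a speed governed by the sum of the two dispersions:
$$V_J=V_S+\rho V_C. \tag{1}$$

The other fixes $\rho$ and asks for the best exponent $E_J$ of the error probability. Let $e(R)$ and $E(R)$ be the reliability functions of the source and the channel, and let $E_r(R)$ be the random-coding exponent. Improving on Gallager [4, Problem 5.16], Csiszár [5] proved
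$$\min_R\,[e(R)+E_r(R)]\;\le\;E_J\;\le\;\Lambda\triangleq\inf_{R>0}\,[e(R)+E(R)]. \tag{2}$$
The two sides agree when the minimum is attained above the critical rate. As observed in [2], formula (1) describes the curvature of their common value at Shannon's limit. Both results rest on unequal error protection (UEP): several classes of messages can share one block, each performing as well as a random code of its own size.

Below the critical rate $E(R)$ is unknown, so an explicit formula for $E_J$ is out of reach. One can still ask whether $E_J=\Lambda$, which would reduce the joint problem to the two separate ones. A weaker and explicit question is whether
$$\Lambda_{\rm ex}\triangleq\inf_{R\ge0}\,[e(R)+E_{\rm ex}(R)]\le\Lambda \tag{3}$$
is achievable, where $E_{\rm ex}$ is the expurgated exponent.

Csiszár [6] obtained (3) under the hypothesis that one input distribution is optimal at all rates. Zhong, Alajaji and Campbell [7] studied the computation of these bounds and their gain over separation. Scarlett, Martinez and Guillén i Fàbregas [8] derived further expurgated bounds. For UEP, Borade, Nakiboğlu and Zheng [9] showed that one class can attain the true $E(R)$ while a second operates near capacity. To our knowledge, both questions have remained open.

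We answer both in the negative. More precisely,
$$\inf\frac{E_J}{\Lambda_{\rm ex}}=\frac45, \tag{4}$$
where the infimum is over all $(P,W,\rho)$ with $0<\Lambda_{\rm ex}<\infty$. It is approached by binary sources and additive-noise channels. For these pairs separation is asymptotically optimal, although the upper bound in (2) exceeds its exponent by a factor of at least $5/4$ in the limit.

The converse shows that the good codes for two neighboring rates can be mutually confusable. It combines the arguments of Singleton [10] and Plotkin [11], applied to two classes at once. The achievability proof uses two families of codes, and gives up part of the block to tell them apart.

Section II fixes notation. Section III proves the UEP bound, and Section IV proves (4). Section V draws consequences for UEP and for the comparison of channels. Section VI treats lossy reproduction. The longer proofs of lemmas are in the appendices.

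## II. Notations

Alphabets are finite, logarithms are natural, and vectors are in bold. The source distribution $P$ has full support on $\mathcal S$. A JSCC scheme maps $\mathbf s\in\mathcal S^n$ to a codeword $\mathbf x(\mathbf s)\in\mathcal X^m$, where $m=\lfloor\rho n\rfloor$. It errs if the decoder output differs from $\mathbf s$.

All rates and exponents are per channel use. Thus $E_J$ is the exponent of the least JSCC error probability, and $E(R)$ is that of the best channel code with $\lceil e^{mR}\rceil$ messages. We prove lower bounds for the lower limit and upper bounds for the upper limit, so the statements hold with either convention. The separation exponent is $E_{\rm sep}=\sup_{R>0}\min\{e(R),E(R)\}$.

The source reliability function is
$$e(R)=\rho^{-1}\min\{D(Q\|P):H(Q)\ge\rho R\}. \tag{5}$$
It is convex, continuous and nondecreasing on $[0,R_{\max}]$, where $R_{\max}=\rho^{-1}\log|\mathcal S|$. It vanishes at $0$ and is infinite beyond $R_{\max}$. The source words outside the $\lceil e^{mR}\rceil$ most probable ones have total probability with exponent at least $e(R)$ [12].

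The Bhattacharyya coefficient is $Z(Q,Q')=\sum_y\sqrt{Q(y)Q'(y)}$. For input letters or words, $Z(x,x')$ is the coefficient of their output distributions. For $\lambda\ge1$ and an input distribution $\Phi$, put
$$g=-\lambda\log\sum_{x,x'}\Phi(x)\Phi(x')Z(x,x')^{1/\lambda},\qquad L(R)=g-\lambda R. \tag{6}$$
We call $L$ an *expurgated line*. The supremum of all such lines is $E_{\rm ex}(R)$, and $E(R)\ge E_{\rm ex}(R)$ [4, Sec. 5.7].

The coefficient $Z$ is multiplicative over independent coordinates, and does not decrease when coordinates are discarded. If $Q$ is a mixture of $Q_1,\dots,Q_N$ and $Q'$ is a mixture of $Q'_1,\dots,Q'_{N'}$, then subadditivity of the square root and Cauchy–Schwarz give
$$Z(Q,Q')\le\sqrt{NN'}\,\max_{i,j}Z(Q_i,Q'_j). \tag{7}$$

## III. An Expurgated Bound for UEP Channel Coding

A *profile* is a finite list of pairs $(R_k,f_k)$, $k=0,\dots,\kappa$, with $0\le R_0<\dots<R_\kappa$. It is *achievable* if, for every $\eta>0$ and all large $m$, there is a code of length $m$ in which class $k$ has $M_k=\lceil e^{mR_k}\rceil$ messages and average error probability at most $e^{-m(f_k-\eta)}$. The decoder is not told the class.

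**Theorem 1 (UEP with two lines).** *Let $L_j(R)=g_j-\lambda_jR$, $j=1,2$, be expurgated lines. Consider a profile in which $f_k+R_k$ is nonincreasing, and split its indices into sets $\mathcal K_1,\mathcal K_2$. Let $\alpha\in[0,1]$, and let $\beta_k\in[0,1-\alpha]$ be nonincreasing in $k\in\mathcal K_1$. The profile is achievable if, for all $k\in\mathcal K_1$ and $l\in\mathcal K_2$,*
$$f_k\le L_1(R_k)-\beta_kg_1, \tag{8}$$
$$f_l\le L_2(R_l)-\alpha g_2, \tag{9}$$
$$\frac{f_k+f_l}{2}\le\alpha g_1\Big(1-\frac1{2\lambda_1}\Big)+\beta_kg_2\Big(1-\frac1{2\lambda_2}\Big). \tag{10}$$

**Remark 1.** Either index set may be empty, in which case only the condition on the other set remains. In particular, every profile lying on one expurgated line is achievable. That case, and the idea of expurgating class by class, go back to [6]; see also [8].

**Remark 2.** Codewords of the second family begin with a fixed marker that is far from the codewords of the first. Codewords of the first family end with a marker that is far from those of the second. Each marker is thus sent where the other family carries data. Protecting one fixed word against a whole codebook is in the spirit of the special message of [9].

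The next lemma supplies the markers. It also limits the number of words from which a marker must be distinguished.

**Lemma 2.** *Let $(\lambda,\Phi,g)$ be as in (6), and let $\ell\ge1$. There are a word $\mathbf a\in\mathcal X^\ell$ and a list $\mathcal A$ of $N=\lceil e^{\ell g/\lambda}\rceil$ words of length $\ell$ over the support of $\Phi$ such that*
$$\frac1{N^2}\sum_{\mathbf x,\mathbf x'\in\mathcal A}Z(\mathbf x,\mathbf x')^{1/\lambda}\le5e^{-\ell g/\lambda},\qquad \max_{\mathbf x\in\mathcal A}Z(\mathbf a,\mathbf x)\le2^\lambda e^{-\ell g}. \tag{11}$$

*Proof.* For independent $\mathbf X,\mathbf X'\sim\Phi^\ell$, the mean of $Z(\mathbf X,\mathbf X')^{1/\lambda}$ is $e^{-\ell g/\lambda}$. Choose $\mathbf a$ for which the mean of $Z(\mathbf a,\mathbf X)^{1/\lambda}$ is at most this value. The event $Z(\mathbf a,\mathbf X)^{1/\lambda}\le2e^{-\ell g/\lambda}$ then has probability at least $1/2$.

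Draw the list independently from $\Phi^\ell$ conditioned on this event. The average in (11) has expectation at most $1/N+4e^{-\ell g/\lambda}\le 5e^{-\ell g/\lambda}$. ∎

*Proof of Theorem 1.* Fix $\ell$, and take $\mathbf a_j,\mathcal A_j,N_j$ from Lemma 2 for each line. Write $u\lesssim v$ if $u\le v\exp\{m(O(1/\ell)+o(1))\}$ as $m\to\infty$.

Divide the codeword into $m'=\lfloor m/\ell\rfloor$ blocks, and fill any remaining positions with a fixed letter. Draw $2M_k$ independent words for each class $k$ as follows.

- For $k\in\mathcal K_1$, the last $\lfloor\beta_km'\rfloor$ blocks equal $\mathbf a_2$. The others are independent and uniform on $\mathcal A_1$.
- For $k\in\mathcal K_2$, the first $\lfloor\alpha m'\rfloor$ blocks equal $\mathbf a_1$. The others are independent and uniform on $\mathcal A_2$.

Let $k\le l$ belong to the same $\mathcal K_j$. For a word $\mathbf x$ of class $l$, let $T_k(\mathbf x)$ be the sum of $Z(\mathbf x,\mathbf x')$ over the other words $\mathbf x'$ of class $k$. Both words are random on at least $(1-\beta_k)m'$ blocks if $j=1$, and on at least $(1-\alpha)m'$ blocks if $j=2$. Subadditivity of $t^{1/\lambda_j}$, together with (8), (9) and (11), gives
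$$\mathbb E\,T_k(\mathbf x)^{1/\lambda_j}\lesssim e^{-mf_k/\lambda_j}.$$

Call $\mathbf x$ bad if some $T_k(\mathbf x)^{1/\lambda_j}$ exceeds $2(\kappa+1)^2$ times its mean. The expected fractions of bad words, summed over all classes, total at most $1/2$. Hence some realization has at least $M_l$ good words in every class $l$. Keep exactly that many. They satisfy
$$T_k(\mathbf x)\lesssim e^{-mf_k}. \tag{12}$$

Give each message of class $k$ the weight $\pi_k=e^{mf_k}/M_k$. Since $\ell$ is arbitrary, it suffices to show that the weighted sum of error probabilities is $\lesssim1$. The decoder first chooses the family and then the message within it, each time by maximum weighted likelihood.

Let $P_k$ be the output distribution for a uniform message of class $k$. The first decision has weighted error at most
$$\sum_{k\in\mathcal K_1,\;l\in\mathcal K_2}e^{m(f_k+f_l)/2}Z(P_k,P_l). \tag{13}$$
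To bound $Z(P_k,P_l)$, keep only the first $\lfloor\alpha m'\rfloor$ and the last $\lfloor\beta_km'\rfloor$ blocks. These two sets are disjoint, and on each of their blocks a marker $\mathbf a_j$ faces a word of $\mathcal A_j$. By (7) and (11),
$$Z(P_k,P_l)\le\big(\sqrt{N_1}\,2^{\lambda_1}e^{-\ell g_1}\big)^{\lfloor\alpha m'\rfloor}\big(\sqrt{N_2}\,2^{\lambda_2}e^{-\ell g_2}\big)^{\lfloor\beta_km'\rfloor}.$$
By (10), the sum (13) is $\lesssim1$.

For the second decision, apply the union–Bhattacharyya bound within each family. By (12), the classes $k\le l$ contribute at most
$$2M_l\sqrt{\pi_k\pi_l}\,\max_{\mathbf x}T_k(\mathbf x)\lesssim\exp\Big\{\frac m2\big[(f_l+R_l)-(f_k+R_k)\big]\Big\}\le1.\qquad∎$$

## IV. Main Result: The Failure of Additivity

**Theorem 3.**

*(a) For every source, channel and $\rho>0$, we have $E_J\ge\frac45\Lambda_{\rm ex}$.*

*(b) For every $\varepsilon>0$ there are a binary source, a ratio $\rho$, and an additive-noise channel on a finite abelian group, with all transition probabilities positive, for which $0<\Lambda_{\rm ex}<\infty$ and*
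$$E_J\le\Big(\frac45+\varepsilon\Big)\Lambda_{\rm ex}\le\Big(\frac45+\varepsilon\Big)\Lambda,\qquad E_J\le(1+\varepsilon)E_{\rm sep}.$$

Before the proof, we give an informal account of (b). Suppose the channel has a robust mode, with $q$ letters at mutual distance $2$, and a dense mode, with a practically unlimited number of letters at mutual distance $1$. Letters of different modes are at distance $0$. Measure the rate $x$ in units of $\log q$. The channel exponent is then $\max\{2(1-x),1\}$. For a source with exponent $x/2$, the additive formula gives $5/4$, attained at $x=1/2$.

Now consider a class of rate $x$. If it uses the robust mode on a fraction $\varphi\ge x$ of the block, Singleton's argument limits its distance to $1+\varphi-2x$. If it uses a fraction $\varphi'\le x$, the limit is $1-\varphi'$. Low rates are of the first kind and high rates of the second, so some two neighboring classes are of different kinds. The distance between them is at most $2\varphi'+1-\varphi$. Since
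$$(1+\varphi-2x)+2(1-\varphi')+(2\varphi'+1-\varphi)=4-2x,$$
one of the three distances is at most $1-x/2$. The joint exponent is therefore at most $1$. In an additive channel the positions of a code need not have well-defined modes, and the proof has to extract them.

The achievability part uses two lemmas. The first is the usual passage from UEP to JSCC [5].

**Lemma 4.** *If a profile is achievable, then*
$$E_J\ge\min\Big\{f_0,\ \min_{1\le k\le\kappa}[e(R_{k-1})+f_k],\ e(R_\kappa)\Big\}. \tag{14}$$

*Proof.* List the source words by decreasing probability. Assign the first $M_0$ to class $0$, the next $M_1$ to class $1$, and so on, using a uniformly random assignment within each class. Count any remaining words as errors. The probability of class $k\ge1$ has exponent at least $e(R_{k-1})$, and that of the remaining words has exponent at least $e(R_\kappa)$. Averaging over the assignments gives (14). ∎

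**Lemma 5.** *Let $L_1,L_2$ be expurgated lines, and let $\lambda_2<\lambda<\lambda_1$. Let $T>0$ and $R_0,c\ge0$, and put $R(z)=R_0+zT/\lambda$. Suppose that*
$$L_1(R(c))=L_2(R(c))=(1-c)T.$$
*Then every profile made of pairs $\big(R(z),(\frac45-z)T\big)$ with $z\in[0,\frac45]$ is achievable.*

The proof, in Appendix A, is a choice of parameters in Theorem 1. It uses the first line for as long as possible and spends the slack of each line on markers.

For the converse we define the channel. Fix an integer $r\ge6$ and a real $K>0$, and put $q=2^r$. Let $\mathbb F$ be the field with $q^{r+1}$ elements. Write its additive group as $A\oplus B$, with $|A|=q$ and $|B|=q^r$.

The input and output alphabet is $G=\mathbb F^3$. We regard $\mathbb F$, and hence $A$ and $B$, as subgroups of $G$ through the first coordinate. For $x\in G$ let
$$\delta(x)=\begin{cases}2,&x\in A\setminus\{0\},\\1,&x\in B\setminus\{0\},\\0,&\text{otherwise,}\end{cases}\qquad\Delta(\mathbf x,\mathbf x')=\sum_{i=1}^m\delta(x_i-x'_i). \tag{15}$$
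The channel $W$ adds noise whose probability at $(h,u,v)$ is proportional to $e^{-K\omega(h,u,v)}$, where
$$\omega(h,u,v)=\begin{cases}0,&h=uv,\\2\delta(u,0,0),&h=uv+u,\ u\ne0,\\4,&\text{otherwise.}\end{cases} \tag{16}$$

**Lemma 6.** *For all letters $x,x'$ and all words $\mathbf x,\mathbf x'\in G^m$,*
$$Z(x,x')\le|G|\,e^{-K\delta(x-x')}, \tag{17}$$
$$\sum_{\mathbf y}\min\{W^m(\mathbf y|\mathbf x),W^m(\mathbf y|\mathbf x')\}\ge|G|^{-m}e^{-K(\Delta(\mathbf x,\mathbf x')+2)}. \tag{18}$$

The main step of the converse is combinatorial.

**Lemma 7.** *Let $\Omega_0,\dots,\Omega_m$ be disjoint sets with $|\Omega_j|=\lfloor2^{-m}q^{2j}\rfloor$. Let $\mathbf s\mapsto\mathbf x(\mathbf s)$ be any map from their union to $G^m$. Then there are distinct elements $\mathbf s\in\Omega_j$ and $\mathbf s'\in\Omega_{j'}$, for some $j$ and $j'$, such that*
$$\max\{j,j'\}+\Delta(\mathbf x(\mathbf s),\mathbf x(\mathbf s'))\le\Big(1+\frac5{4r}+\frac\gamma2\Big)m+4,\qquad\gamma\triangleq\frac{\log(4r^2)}{\log q}. \tag{19}$$

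Lemmas 6 and 7 are proved in Appendix B.

*Proof of Theorem 3.* **Achievability.** We may assume $\Lambda_{\rm ex}>0$. Fix $0<T'<\Lambda_{\rm ex}$. For each expurgated line $L$, the set
$$I_L=\{R\in[0,R_{\max}]:e(R)+L(R)\le T'\}$$
is a compact interval, possibly empty. By the choice of $T'$, these intervals have no common point.

Suppose some $I_L$ is empty. Take $f_k=L(R_k)$ on a fine grid from $0$ to just beyond $R_{\max}$. Remark 1 and Lemma 4 give $E_J\ge T'$ as the mesh tends to zero.

Otherwise, by Helly's theorem on the line, two of the intervals are disjoint. Name their lines so that $I_{L_2}$ lies to the left of $I_{L_1}$. Then $L_1>L_2$ on $I_{L_2}$ and $L_1<L_2$ on $I_{L_1}$. The lines therefore cross at a rate $R^*$ strictly between the intervals, and
$$T\triangleq e(R^*)+L_1(R^*)>T'.$$

Let $\lambda$ be a subgradient of $e$ at $R^*$. For $j=1,2$,
$$e(R)+L_j(R)\ge T+(\lambda-\lambda_j)(R-R^*).$$
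Evaluating this on $I_{L_2}$ and on $I_{L_1}$ shows that $\lambda_2<\lambda<\lambda_1$.

Put $c=e(R^*)/T$ and $R_0=R^*-e(R^*)/\lambda$. Since $e(0)=0$, we have $R_0\ge0$. Lemma 5 applies, and the subgradient inequality gives $e(R(z))\ge zT$. Lemma 4, with $z_k=4k/(5\kappa)$, yields $E_J\ge\frac45(1-1/\kappa)T$. Let $\kappa\to\infty$ and then $T'\to\Lambda_{\rm ex}$.

**Converse.** Take the channel (16), the binary source with $P(1)=e^{-K}$, and $\rho=q^{-2}$. Below, $o(1)$ denotes a term, independent of the rate, that vanishes when first $K\to\infty$ and then $r\to\infty$. Put $x=R/\log q$.

We first bound the source exponent. If $Q(1)=\nu/q^2$, then
$$q^2H(Q)\le\nu\log(eq^2/\nu)\le2\nu\log q+1,\qquad q^2D(Q\|P)\ge\nu K-q^2.$$
Hence
$$e(R)\ge\frac{K(R-1)}{2\log q}-q^2=K\Big(\frac x2-o(1)\Big). \tag{20}$$

Next, let $\Phi$ be uniform on $A$ or on $B$, and set $(N,d)=(q,2)$ or $(q^r,1)$ accordingly. Take $\lambda=dK/\log N$. For large $K$ we have $\lambda\ge1$ and $|G|^{1/\lambda}\le2$. By (17), the sum in (6) is then at most $3/N$, so
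$$L(R)\ge dK\,\frac{\log(N/3)-R}{\log N}. \tag{21}$$
These two lines give
$$E_{\rm ex}(R)\ge K\big(\max\{2(1-x),\,1-x/r\}-o(1)\big). \tag{22}$$
Add (20), using the first term of the maximum for $x\le1/2$ and the second for $x\ge1/2$. For separation, take $x=2$. We obtain
$$\Lambda_{\rm ex}\ge\Big(\frac54-o(1)\Big)K,\qquad E_{\rm sep}\ge(1-o(1))K. \tag{23}$$
Also $\Lambda_{\rm ex}\le E_{\rm ex}(0)<\infty$, because $W$ is positive.

Now consider any JSCC scheme. For $j\le m$ there are at least $q^{2j}$ source words of Hamming weight $j$: place a single one in each of $j$ disjoint groups of $q^2$ positions. Choose $\Omega_j$ among the words of weight $j$. When $q^2e^{-K}\le1/2$, each of them has probability at least $2^{-m-1}e^{-Kj}$.

Take $\mathbf s,\mathbf s'$ from Lemma 7. Every channel output is decoded wrongly for at least one of them. By (18), the error probability is at least
$$2^{-m-1}|G|^{-m}\exp\big\{-K\big[\max\{j,j'\}+\Delta(\mathbf x(\mathbf s),\mathbf x(\mathbf s'))+2\big]\big\}.$$
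By (19),
$$E_J\le\Big(1+\frac5{4r}+\frac\gamma2\Big)K+\log(2|G|)=(1+o(1))K. \tag{24}$$
Together with (23), this proves (b). ∎

**Remark 3.** The converse uses the channel only through (17) and (18). With $2|G|$ in place of $|G|$, they hold for every channel whose entries are within a factor $2$ of those of $W$. The bound (2) therefore fails to be tight on an open set of channels.

## V. Consequences for UEP and for Comparing Channels

Csiszár [5] showed that message classes can attain their random-coding exponents simultaneously. This is false for expurgated exponents, and hence for true reliability functions.

**Corollary 8.** *For the channel (16) with $r$ and then $K$ large, there are positive rates $R_0<\dots<R_\kappa$ for which the profile $(R_k,E_{\rm ex}(R_k))$ is not achievable.*

*Proof.* The function $E_{\rm ex}$ is continuous for this channel. If all such profiles were achievable, Lemma 4 on finer and finer grids would give $E_J\ge\Lambda_{\rm ex}$, contrary to Theorem 3(b). ∎

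One might hope to replace $\Lambda$ by some other expression in $e(\cdot)$ and $E(\cdot)$. The next theorem excludes every expression that is nondecreasing in $E(\cdot)$.

**Theorem 9.** *For every $\varepsilon>0$ there are a binary source, a ratio $\rho$, and channels $W,W'$ with positive transition probabilities such that*
$$E_W(R)\ge E_{W'}(R)\ \text{ for all }R>0,\qquad 0<E_J(W)\le\Big(\frac45+\varepsilon\Big)E_J(W').$$

*Proof.* Keep the source, $\rho$ and $W$ of the converse above. Let $\mathcal X'$ be the disjoint union of sets $A'$ and $B'$ of sizes $q/8$ and $q^r/8$. Define a metric $\delta'$ that equals $1$ for distinct letters of $B'$ and $2$ for all other distinct pairs. Put
$$K'=K\,\frac{\log(q/8)}{\log q},\qquad W'(y|x)\propto e^{-2K'\delta'(x,y)},\quad x,y\in\mathcal X'.$$
Then (17) and (18) hold with $\mathcal X',K',\delta'$ in place of $G,K,\delta$. The first follows from the triangle inequality. The second follows as in Appendix B, taking $y_i\in\{x_i,x_i'\}$.

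*The reliability functions.* For $R>\log(q^r/4)\ge\log|\mathcal X'|$ we have $E_{W'}(R)=0$. For all other $R>0$ we claim that
$$E_{W'}(R)\le K'\max\Big\{2\,\frac{\log(q/4)-R}{\log(q/8)},\ \frac{\log(q^r/4)-R}{\log(q^r/8)}\Big\}+O(1), \tag{25}$$
where the last term depends only on $r$. By (18), it suffices to find two messages whose codewords are at distance at most $m$ times this maximum, plus a constant. If $R\le\log2$, any pair will do.

If $R>\log 2$, at least $e^{m(R-\log2)}$ messages use $A'$ on exactly the same positions. List those positions first. Take the longest initial segment on which fewer than $e^{m(R-\log2)}$ strings are possible. Two of the codewords agree on this segment. There are two cases.

- The segment omits an $A'$-position. Its length is then at least $m(R-\log2)/\log|A'|-1$, and each other position contributes at most $2$.
- The segment contains all $A'$-positions. It is then the whole block or has length at least $m(R-\log2)/\log|B'|-1$, and each other position contributes at most $1$.

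This proves (25). Now $K'/\log(q/8)=K/\log q$ and $K'/\log(q^r/8)\le K/(r\log q)$. So $K'$ times either term of the maximum is below the corresponding bound (21) by at least $K\log(4/3)/(r\log q)$. For large $K$ this gives $E_W\ge E_{W'}$ at every rate.

*The joint exponents.* The computation (21), applied to $A'$ and $B'$, gives expurgated lines for $W'$ with
$$L_1(R)\ge K(2(1-x)-o(1)),\qquad L_2(R)\ge K(1-x/r-o(1)).$$
Take a fine grid of $x\in[0,3]$ and the profile $f=K(\frac54-\frac x2-o(1))$, with the last term chosen so that $f\le L_1$ for $x\le1/2$ and $f\le L_2$ for $x>1/2$. Use the code of Theorem 1 with these two families and $\alpha=\beta_k=0$. For large $K$, $f+R$ is decreasing, and (8) and (9) hold.

Condition (10) was used only to bound (13). Here the two families use $A'$ and $B'$ respectively, so (7) and (17) give directly
$$Z(P_k,P_l)\lesssim\big(|\mathcal X'|^2e^{-2K'}\big)^m.$$
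Since $f\le\frac54K$ and $K'=(1-o(1))K$, the sum (13) is again $\lesssim1$. The profile is therefore achievable. Lemma 4 and (20) give $E_J(W')\ge(\frac54-o(1))K$, while (23) and (24) give $E_J(W)=(1+o(1))K$. ∎

## VI. Lossy JSCC

The converse extends to the excess-distortion criterion of [2], [6]. Let $E_J(D)$ be the best exponent of the probability that the normalized Hamming distortion exceeds $D$. Let
$$e(R,D)=\rho^{-1}\inf\{D(Q\|P):R(Q,D)>\rho R\}$$
be Marton's exponent [13], where $R(Q,D)$ is the rate-distortion function. Write $h_b$ for the binary entropy.

**Corollary 10.** *Take the source and channel constructed for Theorem 3(b), and any $D\in(0,\frac14)$ with $q^2h_b(2D)<\log2$. Then*
$$E_J(D)\le\Big(\frac45+\varepsilon\Big)\inf_{R>0}\,[e(R,D)+E(R)].$$

*Proof.* Since $e(R,D)\ge e(R)$, the infimum is at least $\Lambda_{\rm ex}$. For large $m$, a Hamming ball of radius $2Dn$ contains at most $e^{nh_b(2D)}\le2^m/(m+1)$ words.

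Choose the sets $\Omega_j$ greedily, in increasing order of $j$, so that all chosen words are more than $2Dn$ apart. This is possible because fewer than $q^{2j}$ words have been excluded before any choice at level $j$. No reproduction is within distortion $D$ of two chosen words, so the proof of (24) applies unchanged. ∎

Two questions are not settled here. The constant $4/5$ is exact for $\Lambda_{\rm ex}$, but for $\Lambda$ we have shown only that the worst ratio is at most $4/5$. Also, our examples have large channel alphabets, and they do not decide whether $E_J=\Lambda$ for the binary symmetric channel.

## Appendix A: Proof for Achievability

*Proof of Lemma 5.* Put $a=\lambda_1/\lambda-1>0$, $b=1-\lambda_2/\lambda\in(0,1)$ and $f(z)=(\frac45-z)T$. Since $\lambda>1$, the sum $f(z)+R(z)$ is decreasing. Direct substitution gives
$$L_1(R(z))-f(z)=a(z_0-z)T,\qquad L_2(R(z))-f(z)=\Big(\frac15+b(z-c)\Big)T, \tag{A.1}$$
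where $z_0=c+1/(5a)$.

If $z_0\ge4/5$, the profile lies below $L_1$. If $bc\le1/5$, it lies below $L_2$. In either case Theorem 1 applies with one family. Assume from now on that $z_0<4/5$ and $bc>1/5$.

*Preliminary estimates.* Define
$$y=\frac ab,\quad w=\frac{1+1/y}5,\quad p=\frac1{2\lambda_1},\quad u=\frac{g_1}{g_2},\quad u_0=\frac{5+y}4.$$
The second difference in (A.1) equals $wT$ at $z_0$. Our assumptions give
$$w/b<z_0<4/5,\qquad\text{and hence}\qquad 1/a+1/b<4,\quad y>1/3. \tag{A.2}$$

The intercepts of the lines are
$$g_1=(1+ac)T+(1+a)\lambda R_0,\qquad g_2=(1-bc)T+(1-b)\lambda R_0.$$
Since $c<1$ and $bc>1/5$,
$$u\ge\frac{1+ac}{1-bc}\ge u_0. \tag{A.3}$$

Because $\lambda_2\ge1$, we have $p\le(1-b)/(2(1+a))$. This implies
$$p\le\frac15,\qquad pu_0\le\frac12\Big(\frac1b-1\Big). \tag{A.4}$$
For the first bound, Cauchy–Schwarz gives $(2a+5b)(1/a+1/b)\ge(\sqrt2+\sqrt5)^2>12$. By (A.2), $2a+5b>3$, that is, $(1-b)/(1+a)<2/5$. For the second, substitute $a=by$ and use $b(5+y)\le4(1+by)$, which holds because $y>1/3$ and $b<1$.

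*The parameters.* Put the classes with $z\le z_0$ in $\mathcal K_1$ and the others in $\mathcal K_2$. Take
$$\alpha=\frac{wT}{g_2},\qquad\beta(z)=\min\Big\{1-\alpha,\ \frac{a(z_0-z)T}{g_1}\Big\}.$$
Since $g_2\ge L_2(R(z_0))=f(z_0)+wT$, we have
$$(1-\alpha)g_2\ge f(z_0)>0. \tag{A.5}$$
So the parameters are admissible, and (A.1) gives (8) and (9).

The classes in $\mathcal K_2$ have $f\le f(z_0)$, and $1-1/(2\lambda_2)\ge1/2$. Hence (10) follows from
$$(1-p)wu+\frac{\beta(z)g_2}{2T}+\frac{z+z_0}2\ge\frac45,\qquad0\le z\le z_0. \tag{A.6}$$
We verify this for each of the two expressions in the definition of $\beta(z)$.

*First expression.* With $\beta=1-\alpha$, (A.5) shows that the second and third terms of (A.6) total at least $2/5$. Also
$$wu\ge wu_0=\frac{6+y+5/y}{20}\ge\frac12.$$
Since $p\le1/5$, the first term is at least $2/5$ as well.

*Second expression.* The middle term of (A.6) is now $a(z_0-z)/(2u)$. The left side is affine in $z$, so it suffices to check the endpoints.

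At $z=z_0$, by (A.2)–(A.4), the left side is at least
$$w\Big[(1-p)u_0+\frac1b\Big]\ge w(u_0+1)=\frac{10+y+9/y}{20}\ge\frac45.$$

At $z=0$, by (A.2), it is at least
$$w\Big[(1-p)u+\frac y{2u}+\frac1{2b}\Big].$$
The bracket increases with $u$ for $u\ge u_0$, because $u_0^2\ge5y/4$ and $p\le1/5$. By (A.3) and (A.4), the expression is therefore at least
$$w\Big[u_0+\frac y{2u_0}+\frac12\Big]=\frac45+\frac{y^3+5(y^2-5y+7)}{20y(5+y)}>\frac45.$$
This proves (A.6), and Theorem 1 completes the proof. ∎

## Appendix B: Proofs for the Converse

*Proof of Lemma 6.* We first show that, for every $x\in G$,
$$\min_{z\in G}\,[\omega(z)+\omega(z+x)]=2\delta(x), \tag{B.1}$$
and that the minimum is attained with $\omega(z)=0$. This is clear for $x=0$.

Suppose $x=(h,u',v')$ with $(u',v')\ne(0,0)$, so that $\delta(x)=0$. The equation $(u+u')(v+v')=uv+h$ is a nontrivial linear equation in $(u,v)$. For any solution, $z=(uv,u,v)$ has $\omega(z)=\omega(z+x)=0$.

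Suppose $x=(h,0,0)$ with $h\ne0$. Then $z=(0,h,0)$ has $\omega(z)=0$ and $\omega(z+x)=2\delta(x)$. For a general $z$, the points $z$ and $z+x$ share their last two coordinates $(u,v)$. If either falls under the third case of (16), the sum is at least $4\ge2\delta(x)$. Otherwise their first coordinates are $uv$ and $uv+u$, so $u=h$ and the sum is $2\delta(x)$. This proves (B.1).

The normalizing constant of the noise lies between $1$ and $|G|$, so (B.1) gives (17).

For (18), write $\delta_i=\delta(x_i-x'_i)$. By (B.1), we can choose $y_i$ so that $(\omega(y_i-x_i),\omega(y_i-x'_i))$ equals either $(0,2\delta_i)$ or $(2\delta_i,0)$, as we please. Go through the positions in order, always adding $2\delta_i$ to the smaller running total. The final totals sum to $2\Delta(\mathbf x,\mathbf x')$ and differ by at most $4$. Each is thus at most $\Delta(\mathbf x,\mathbf x')+2$, and this single $\mathbf y$ gives (18). ∎

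*Proof of Lemma 7.* Call the cosets of $A$ in $G$ *rows*, and the cosets of $B$ *columns*. A row has $q$ letters and meets a column in at most one letter. Distinct letters are at distance $2$ if they share a row, $1$ if they share a column, and $0$ otherwise.

Let $\tau\le3m$ be the minimum of the left side of (19) over all distinct pairs. For nonempty sets $U,U'$, let $\bar\Delta(U,U')$ be the mean distance between the codewords of independent uniform elements of $U$ and $U'$. If $U\subseteq\Omega_j$ and $U'\subseteq\Omega_{j+1}$ each have at least $m$ elements, then
$$\bar\Delta(U,U)\ge\tau-j-3,\qquad\bar\Delta(U',U')\ge\tau-j-4,\qquad\bar\Delta(U,U')\ge\tau-j-1. \tag{B.2}$$
The first two bounds allow for the probability, at most $1/m$, of drawing the same element twice. We will find sets for which a weighted sum of these three means is small.

*Step 1: the higher class.* Call $U\subseteq\Omega_j$ *diffuse* if $|U|\ge m$ and, at every position, the letter of a uniform codeword from $U$ either is constant or falls in each row with probability at most $1/r$.

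If $|U|\ge m$ and $U$ is not diffuse, some nonconstant position has a row of probability greater than $1/r$. To *freeze* this position is to keep only the elements carrying the most frequent letter of that row. This retains a fraction at least $1/(rq)$ of the set. A frozen position stays constant, so at most $m$ freezings can occur in succession.

Since $q/r\ge8$, we have $|\Omega_m|(rq)^{-m}\ge m$. Repeated freezing therefore produces a diffuse subset of $\Omega_m$. The set $\Omega_0$ is empty. So there is a $j$ such that $\Omega_{j+1}$ has a diffuse subset $U'$, while $\Omega_j$ has none.

Let $\mathbf X'$ be the codeword of a uniform element of $U'$. Let $b_i$ be the contribution of position $i$ to $\bar\Delta(U',U')$. Then
$$b_i=0\ \text{ if }X'_i\text{ is constant},\qquad b_i\le1+1/r\ \text{ otherwise}. \tag{B.3}$$
If $2j\le\gamma m$, the middle bound of (B.2) gives $\tau\le(1+1/r+\gamma/2)m+4$, and we are done. Assume $2j>\gamma m$, that is, $q^{2j}>(4r^2)^m$.

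*Step 2: the lower class.* Call a column *popular* at position $i$ if it contains $X'_i$ with probability greater than $1/r$. There are at most $r-1$ such columns.

For each element of $\Omega_j$ and each position, record which popular column, if any, contains its letter. There are at most $r^m$ possible records. Keep the elements with the most frequent record. Their number is at least
$$2^{-m-1}q^{2j}r^{-m}\ge m.$$
Let $I$ be the set of positions at which this record names a column. At a position in $I$ all remaining letters lie in one column, so a row determines the letter. Freezing there retains a fraction at least $1/r$.

Freeze positions repeatedly. Since $\Omega_j$ has no diffuse subset, the size eventually drops below $m$. Let $U$ be the last set of size at least $m$, and let $J$ be the set of positions outside $I$ that were frozen in reaching $U$. Counting also the final freezing, we get
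$$2^{-m-1}q^{2j}\,r^{-2m}\,q^{-|J|-1}<m.$$
Since $2m\le2^m$, this gives
$$|J|\ge2j-\gamma m-1. \tag{B.4}$$

*Step 3: the three distances.* Let $a_i$ and $c_i$ be the contributions of position $i$ to $\bar\Delta(U,U)$ and $\bar\Delta(U,U')$. Positions in $J$ are constant on $U$, so $a_i\le2-2\cdot\mathbb 1\{i\in J\}$. We claim that
$$a_i+2b_i+c_i\le4-2\cdot\mathbb 1\{i\in J\}+5/r. \tag{B.5}$$

If $X'_i$ is constant, then $b_i=0$ and $c_i\le2$, which gives (B.5).

Otherwise $b_i\le1+1/r$, and $X'_i$ shares a row with any given letter with probability at most $1/r$. There are two cases.

- If $i\in I$, the letters of $U$ lie in one column, so $a_i\le1$. Also $c_i\le1+1/r$ and $i\notin J$.
- If $i\notin I$, the letters of $U$ avoid every popular column. Hence $c_i\le2/r+1/r$.

In both cases (B.5) follows.

Summing (B.5) over the positions, and using (B.2) and (B.4), gives
$$4\tau-4j-12\le(4+5/r)m-2(2j-\gamma m-1).$$
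The terms in $j$ cancel, leaving $\tau\le\big(1+\frac5{4r}+\frac\gamma2\big)m+\frac72$. ∎
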